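\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{\bf Natural coordinates for nonflat Benenti systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit natural coordinates for all Benenti systems with $n$
degrees of freedom whose metric is defined by a rational function, and in
particular for the metrics $L^mG_0$ with any integer $m$. There are $n+\nu$
coordinates, subject to $\nu$ quadratic constraints, where $\nu$ counts the
poles of the function. We prove that this number cannot be lowered if
$n\ge2\nu-1$, and that the coordinates are unique up to isometry if
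$n\ge2\nu+1$. We also find all smooth Benenti metrics whose embedding class
is less than $n/2$.

\medskip
{\bf Keywords}: Benenti systems, separation of variables, flat coordinates,
embedding class.
\end{abstract}

\section*{Introduction}

A system given by its separation relations can be integrated by quadratures,
but the separation coordinates say little about the mechanical problem it
describes. For that one wants natural coordinates, in which the kinetic
energy is a sum of squares with constant signs. On a curved configuration
space such coordinates outnumber the degrees of freedom and are tied by
constraints, like the Cartesian coordinates on an ellipsoid. Here we
construct them for Benenti systems and study how many are needed, see
Theorems~\ref{coord}--\ref{uniq} below.

We first fix the setting. Let $n\ge2$, let $J_1,\dots,J_n$ be disjoint open
intervals, and let $f$ be a smooth function without zeros on their union
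$J$. The restrictions of $f$ to different intervals need not be related.
The configuration space is the \emph{box} $\cQ=J_1\times\dots\times J_n$.
The Benenti system \cite{ben} with separation curve
\begin{equation}\label{curve}
H_1\lambda^{n-1}+\dots+H_n=\tfrac12f(\lambda)\mu^2+\lambda^k,
\qquad k\in\mathbb Z,
\end{equation}
consists of the commuting Hamiltonians $H_s=E_s+V_s^{(k)}$ obtained by
imposing (\ref{curve}) at $(\lambda_i,\mu_i)$, $i=1,\dots,n$. Put
\[
u(z)=\prod_{i=1}^n(z-\lambda_i)=z^n+q^1z^{n-1}+\dots+q^n,\qquad
\Delta_i=u'(\lambda_i),\qquad \chi_i=\frac1{z-\lambda_i}.
\]
The potentials $V_s^{(k)}$ are the coefficients of $z^k$ reduced modulo
$u(z)$, so they are rational in the $q^i$. The function $E_1$ is the kinetic
energy of the metric
\begin{equation}\label{metric}
g=\sum_{i=1}^ng_i\,d\lambda_i^2,\qquad g_i=\Delta_i/f(\lambda_i).
\end{equation}
Its contravariant form is $f(L)G_0$, where $L=\operatorname{diag}(\lambda_i)$
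and $G_0=\operatorname{diag}(1/\Delta_i)$. For $f=z^m$ it is denoted by $G_m$.

B\l aszak and Sergyeyev \cite{bs} found natural coordinates for $G_m$ in the
flat range $0\le m\le n$. Marciniak and B\l aszak \cite{mb} treated
polynomials $f$ of degree at most $n$ with simple zeros. Bolsinov, Konyaev
and Matveev \cite{bkm} then gave flat or generalized flat coordinates for all
orthogonal separation coordinates on spaces of constant curvature. Within
the class (\ref{metric}) their result covers the polynomials of degree at
most $n+1$, and so reaches $G_{n+1}$. The classical nonconstant curvature
examples are the ellipsoid and the intersections of confocal quadrics,
cf.\ \cite{moser}.

By \emph{natural coordinates of codimension $c$} on an open subset of $\cQ$
we mean smooth functions $x^1,\dots,x^{n+c}$ such that
$g=\sum\pm(dx^a)^2$. This is the same as an isometric immersion of
codimension $c$ into a pseudo-Euclidean space of some signature. The
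\emph{embedding class} $\cl(g)$ is the least $c$ for which such coordinates
exist near every point of a dense open subset of $\cQ$. For a nonzero
rational function $\phi=P/Q$, with $P$ and $Q$ coprime, put
\[
\nu(\phi)=\max(\deg Q,\ \deg P-n).
\]
This is the number of poles of $\phi$, counted with multiplicity, if growth
like $z^n$ at infinity is regarded as regular. In particular,
$\nu(z^m)=\max(0,-m,m-n)$.

In Section~1 we construct natural coordinates of codimension $\nu(f)$ for
every rational $f$. The construction adapts the idea, used in
\cite{bs,bkm}, of expanding the square root of $u(z)$. The main new results
are in Section~2, where we compare it with all other immersions, in all
signatures. Section~3 contains examples.

\section{Flat coordinates with constraints}

Let $f=P/Q$ be a real rational function with no zeros or poles in $J$, and
put
\[
\Psi(z)=u(z)/f(z),\qquad d=n+\deg Q-\deg P.
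\]
At each zero $a\in\mathbb C$ of $P$, of multiplicity $m_a$, and at infinity
we write
\begin{equation}\label{expand}
\begin{aligned}
\Psi(z)&=-\frac{\ve_a}4\,(z-a)^{-m_a}\,r_a(z)^2,&
r_a(z)&=\sum_{j\ge0}r_{a,j}(z-a)^j,\\
\Psi(z)&=\frac{\ve_\infty}4\,z^d\,r_\infty(z)^2,&
r_\infty(z)&=\sum_{j\ge0}r_{\infty,j}z^{-j}.
\end{aligned}
\end{equation}
For real $a$ and for $a=\infty$ the sign $\ve_a=\pm1$ is chosen so that the
series is real. For nonreal $a$ we take $\ve_a=1$ and
$r_{\bar a,j}=\overline{r_{a,j}}$. Since $u(a)\ne0$ and $\cQ$ is simply
connected, the coefficients can be chosen smooth on $\cQ$. The coefficient
$r_{\infty,0}$ is a nonzero constant.

Our coordinates are the $r_{a,j}$ with $0\le j<m_a$ and the $r_{\infty,j}$
with $1\le j\le d$, conjugate pairs being replaced by their real and
imaginary parts. Their number is $N=\deg P+\max(d,0)=n+\nu(f)$. Define
\[
\cU(z;r)=\frac{\ve_\infty}4\bigl[z^dr_\infty(z)^2\bigr]_+
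-\sum_a\frac{\ve_a}4\bigl[(z-a)^{-m_a}r_a(z)^2\bigr]_-,
\]
where $[\,\cdot\,]_+$ is the polynomial part and $[\,\cdot\,]_-$ is the
principal part at $a$. This expression involves only our $N$ coordinates
and has degree at most two in them. Let $\cU_2(z;r)$ be its homogeneous
quadratic part.

\begin{theorem}\label{coord}
In the coordinates defined by (\ref{expand}) the metric takes the form
\begin{equation}\label{flat}
g=\sum_a\ve_a\sum_{j=0}^{m_a-1}dr_{a,j}\,dr_{a,m_a-1-j}
+\ve_\infty\sum_{j=1}^ddr_{\infty,j}\,dr_{\infty,d+1-j}.
\end{equation}
They embed $\cQ$ as an open subset of an intersection of $\nu(f)$ quadrics
in $\mathbb R^N$, given by the condition that $f(z)\,\cU(z;r)$ is a monic
polynomial of degree $n$. This polynomial is $u(z)$, and in terms of
velocities
\begin{equation}\label{integrals}
\sum_{s=1}^nE_sz^{n-s}
=\tfrac12f(z)\Bigl(\dot\cU^2-4\,\cU\cdot\cU_2(z;\dot r)\Bigr).
\end{equation}
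\end{theorem}

\begin{proof}
Along any curve in $\cQ$ consider the rational function
\[
\Omega(z)=\dot\Psi^2/\Psi=\Psi\Bigl(\sum_i\chi_i\dot\lambda_i\Bigr)^2 .
\]
At $\lambda_i$ it has at most a simple pole, with residue
$g_i\dot\lambda_i^2$. Its other finite poles are among the zeros of $P$. By
(\ref{expand}) it equals $-\ve_a(z-a)^{-m_a}\dot r_a^2$ near $a$ and
$\ve_\infty z^d\dot r_\infty^2$ near infinity. The residues of $\Omega\,dz$
sum to zero, and this is (\ref{flat}).

Expansion in partial fractions gives $\Psi=\cU$ and
$\Omega=\sum_ig_i\dot\lambda_i^2\chi_i+4\,\cU_2(z;\dot r)$. Since
$\mu_i=g_i\dot\lambda_i$, Lagrange interpolation in (\ref{curve}) gives
$\sum_sE_sz^{n-s}=\frac12u\sum_ig_i\dot\lambda_i^2\chi_i$. Together these
identities yield (\ref{integrals}).

Finally, $r\mapsto\cU$ maps $\mathbb R^N$ to the $N$-dimensional affine
space of real functions $T/P$, where $\deg T<\deg P$ if $d<0$, and $T$ has
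the same leading term as $z^nQ$ if $d\ge0$. By its triangular form this map
is a local diffeomorphism wherever all $r_{a,0}\ne0$. The functions $u/f$
with $u$ monic of degree $n$ form an affine subspace of codimension
$N-n=\nu(f)$, and $\lambda\mapsto u/f$ is an open embedding of $\cQ$ into
it. The linear equations of this subspace are the required quadrics.
\end{proof}

The right-hand side of (\ref{flat}) is a real nondegenerate form with
constant coefficients, so a linear change brings it to $\sum\pm(dx^a)^2$.
For a real pair of terms $2\,dr\,dr'$ one takes $x^\pm=(r\pm r')/\sqrt2$.
Thus $H_1$ describes a particle in flat space, moving in the potential
$V_1^{(k)}(q(r))$ under $\nu(f)$ quadratic constraints.

For $f=z^m$ put $r^j=r_{\infty,j}$ for $1\le j\le n-m$, with
$r_{\infty,0}=2$, and $r^j=r_{0,n-j}$ for $n-m<j\le n$. Theorem~\ref{coord}
then says that the formulas of \cite{bs} remain valid for every integer $m$,
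provided the superfluous ones are read as constraints.

\begin{corollary}\label{mono}
Let $m\in\mathbb Z$, $0\notin J$ and $\ve=-\operatorname{sgn}q^n$. Put
$q^0=1$, and $q^i=0$ for $i<0$ and for $i>n$. In the coordinates defined by
\[
\begin{aligned}
q^i&=r^i+\frac14\sum_{j=1}^{i-1}r^jr^{i-j},&&1\le i\le n-m,\\
q^i&=-\frac\ve4\sum_{j=i}^nr^jr^{n+i-j},&&n-m<i\le n,
\end{aligned}
\]
the metric $G_m$ has the covariant form
\[
\sum_{j=1}^{n-m}dr^jdr^{n-m+1-j}+\ve\sum_{j=n-m+1}^ndr^jdr^{2n-m+1-j}.
\]
The constraints are the equations with $i\le0$ or $i>n$.
\end{corollary}

\section{Minimality and uniqueness}

We return to an arbitrary smooth $f$. For a nonzero real rational function
$\phi$ let $e(\phi)$ be the number of intervals $J_i$ on which $f$ is not
identically equal to $\phi$, and put
\[
\kappa(f)=\min_\phi\bigl(\nu(\phi)+3e(\phi)\bigr).
\]

\begin{theorem}\label{class}
For every metric (\ref{metric}),
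\[
\min\bigl(\kappa(f),\lceil n/2\rceil\bigr)\le\cl(g)\le
\min\bigl(\kappa(f),2n\bigr).
\]
In particular, for $c<n/2$ we have $\cl(g)=c$ if and only if $\kappa(f)=c$.
\end{theorem}

For $c=0$ this is the known criterion that $g$ is flat exactly when $f$ is a
polynomial of degree at most $n$. If $f$ is rational, then
$\kappa(f)=\min(\nu(f),3n)$ on every box. Hence for $n\ge2\nu(f)-1$ no open
subset of $\cQ$ has fewer natural coordinates than Theorem~\ref{coord}
provides. In particular,
\begin{equation}\label{clGm}
\cl(G_m)=\max(0,-m,m-n)\quad\text{for}\quad
-\lceil n/2\rceil\le m\le n+\lceil n/2\rceil,
\end{equation}
and $\cl(G_m)\ge\lceil n/2\rceil$ for all other $m$.

\begin{theorem}\label{uniq}
Let $f$ be rational and $n\ge2\nu(f)+1$. Then any natural coordinates of
codimension $\nu(f)$ on a connected open subset of $\cQ$ are obtained from
those of Theorem~\ref{coord} by an affine isometry.
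\end{theorem}

For comparison, Allendoerfer's general rigidity criterion \cite{all}
requires $n\ge3\nu$, and that of do Carmo and Dajczer \cite{cd} is limited
to codimension at most five. Both concern Euclidean ambient spaces.

The proofs use the Gauss equation for the second fundamental form $h$,
\begin{equation}\label{gauss}
R(X,Y,Z,T)=\langle h(X,Z),h(Y,T)\rangle-\langle h(X,T),h(Y,Z)\rangle,
\end{equation}
and the Codazzi equation. Write $\partial_i=\partial/\partial\lambda_i$. For
$i\ne j$ we have
$\Gamma^i_{ij}=\partial_jg_i/(2g_i)=1/(2(\lambda_j-\lambda_i))$ and
$g_j\Gamma^j_{ii}=-g_i\Gamma^i_{ij}$. So if
$h(\partial_i,\partial_j)=\delta_{ij}g_j\xi_j$, the Codazzi equation
$(\nabla_jh)(\partial_i,\partial_i)=(\nabla_ih)(\partial_j,\partial_i)$ reads
\begin{equation}\label{codazzi}
\nabla^\perp_j\xi_i=\frac{\xi_j-\xi_i}{2(\lambda_j-\lambda_i)},
\qquad i\ne j.
\end{equation}

For a function $\psi$ that is smooth near $\lambda_1,\dots,\lambda_n$ put
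\[
C_{ij}[\psi]=-\frac14\sum_{s=1}^n\Res_{z=\lambda_s}
\frac{\psi\,\chi_i\chi_j}{u}\,dz,
\]
where the residues are computed from the Taylor expansions of $\psi$. For
$i\ne j$ only the values and first derivatives of $\psi$ enter.

\begin{lemma}\label{curv}
Up to the symmetries of the curvature tensor, its only nonzero components
are $R_{ijij}=g_ig_jC_{ij}[f]$, $i\ne j$.
\end{lemma}

\begin{proof}
Put $b_i=\sqrt{g_i}$, which may be imaginary. For a diagonal metric the
components with four distinct indices vanish, and for distinct $i,j,s$
Lam\'e's formulas give
\begin{align*}
R_{ijis}&=-b_i\Bigl(\partial_j\partial_sb_i
-\frac{\partial_jb_i\,\partial_sb_j}{b_j}
-\frac{\partial_sb_i\,\partial_jb_s}{b_s}\Bigr),\\
R_{ijij}&=-b_ib_j\Bigl(\partial_i\frac{\partial_ib_j}{b_i}
+\partial_j\frac{\partial_jb_i}{b_j}
+\sum_{s\ne i,j}\frac{\partial_sb_i\,\partial_sb_j}{b_s^2}\Bigr).
\end{align*}
Substituting $\partial_jb_i=b_i/(2(\lambda_j-\lambda_i))$ we get
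$R_{ijis}=0$ and
\[
-\frac{4R_{ijij}}{g_ig_j}=\partial_i\frac1{g_i(\lambda_i-\lambda_j)}
+\partial_j\frac1{g_j(\lambda_j-\lambda_i)}
+\sum_{s\ne i,j}\frac1{g_s(\lambda_s-\lambda_i)(\lambda_s-\lambda_j)}.
\]
These terms are the residues of $f\chi_i\chi_j/u$ at $\lambda_i$,
$\lambda_j$ and $\lambda_s$.
\end{proof}

The next lemma is the algebraic part of the argument. Its third step uses
Moore's method of regular elements of flat bilinear forms \cite{moore}.

\begin{lemma}\label{alg}
Fix a point of $\cQ$. Let $\phi=P/Q\ne0$ be a rational function without poles
at $\lambda_1,\dots,\lambda_n$, and let $S$ be a set of $e$ indices. Suppose
that $f(\lambda_i)\ne\phi(\lambda_i)$ for $i\in S$, and that $f-\phi$ and its
derivative vanish at $\lambda_j$ for $j\notin S$. Put $\rho=\nu(\phi)+2e$.
Let $h$ be a symmetric bilinear solution of (\ref{gauss}) at this point, with
values in a $c$-dimensional space $W$ with nondegenerate scalar product, and
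suppose that $c+\rho<n$. Then
\begin{itemize}
\item[(a)] $c\ge\nu(\phi)+3e$;
\item[(b)] if $e=0$ and $c=\nu(\phi)$, then
$h(\partial_i,\partial_j)=\delta_{ij}g_j\xi_j$, where
$\langle\xi_i,\xi_j\rangle=C_{ij}[\phi]$ for all $i,j$, and any $c$ of the
vectors $\xi_j$ form a basis of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
We complexify all spaces. The case $\rho=0$ is trivial, so let $\rho>0$.

\emph{Step 1: a model solution.} Put $d_\infty=\nu(\phi)-\deg Q$. To each
point $a$ in the table we attach a local parameter $t$, a space spanned by
powers of $t$, and a form $\omega_a$:
\[
\begin{array}{l|c|c|c}
a&t&\text{basis}&\omega_a\\\hline
\text{a zero of $Q$ of order }d_a&z-a&1,t,\dots,t^{d_a-1}&\phi\,dz/(4u)\\
\infty,\text{ if }d_\infty>0&1/z&t,t^2,\dots,t^{d_\infty}&\phi\,dz/(4u)\\
\lambda_i,\ i\in S&z-a&t^{-1},1,t&(\phi-f)\,dz/(4u)
\end{array}
\]
Give each space the scalar product
$\langle\alpha,\alpha'\rangle=\Res_a\alpha\alpha'\omega_a$. The forms
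$\omega_a$ have poles of exact orders $d_a$, $d_\infty+2$ and $1$,
respectively. Hence each Gram matrix has nonzero entries on the antidiagonal
and zeros below it, and higher powers of $t$ are orthogonal to the basis.
The orthogonal sum $W'$ of these spaces is therefore nondegenerate, of
dimension $\nu(\phi)+3e$.

Let $w_j\in W'$ be the collection of truncated Laurent expansions of
$\chi_j$. By the residue theorem, the first two rows of the table contribute
$C_{ij}[\phi]$ to $\langle w_i,w_j\rangle$. For $i\ne j$ the third row
contributes $C_{ij}[f-\phi]$, so that $\langle w_i,w_j\rangle=C_{ij}[f]$.
By Lemma~\ref{curv},
\[
h'(X,Z)=\sum_jg_jX^jZ^jw_j
\]
also solves (\ref{gauss}).

Let $W_0\subset W'$ be the $\rho$-dimensional subspace of elements without
$t^{-1}$ terms. We need three facts.
\begin{itemize}
\item[(i)] $W_0^\perp$ has dimension $e$ and lies in $W_0$. Indeed, it is
spanned by the elements $t$ at the points $\lambda_i$, $i\in S$.
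\item[(ii)] The $w_i$ with $i\in S$ form a basis of $W'/W_0$. With (i), this
shows that the functionals $\langle\,\cdot\,,w_i\rangle$, $i\in S$, are
independent on $W_0$.
\item[(iii)] The $w_j$ with $j\notin S$ lie in $W_0$, and any $\rho$ or fewer
of them are independent. Indeed, suppose that a combination of at most
$\rho$ such $\chi_j$ has zero image in $W'$. Its numerator has degree less
than $\rho-d_\infty$ and is divisible by
$Q\prod_{i\in S}(z-\lambda_i)^2$, which has degree $\rho-d_\infty$. So the
numerator is zero.
\end{itemize}

\emph{Step 2: for each $X$ there is $Z\ne0$ with $h(X,Z)=0$ and
$h'(X,Z)=0$.} The space $K=\ker h(X,\cdot)$ has dimension at least
$n-c>\rho$. Let $S'$ be the set of those $i\in S$ for which the $i$th
component does not vanish identically on $K$. Then
$K_0=\{Z\in K: Z^i=0\text{ for all }i\in S\}$ has dimension greater than
$\rho-|S'|$. For $Z\in K_0$ and $i\in S'$ choose $T\in K$ with $T^i\ne0$.
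Computing $R(X,\partial_i,Z,T)$ from $h$ and from $h'$ gives
\[
0=g_iT^i\langle h'(X,Z),w_i\rangle .
\]
Thus $h'(X,\cdot)$ maps $K_0$ into the subspace of $W_0$ orthogonal to all
$w_i$ with $i\in S'$. By (ii) this subspace has dimension $\rho-|S'|$, so
the map has a kernel.

\emph{Step 3: proof of (a).} Let $\beta=(h,h')$, with values in $W\oplus W'$
endowed with the difference of the two scalar products. By (\ref{gauss}),
\begin{equation}\label{flatform}
\langle\beta(X,Z),\beta(Y,T)\rangle=\langle\beta(X,T),\beta(Y,Z)\rangle.
\end{equation}
Call $X$ regular if all its components are nonzero and
$\beta_X=\beta(X,\cdot)$ has the largest possible rank. Regular vectors form
a dense open set. Fix one, and take $0\ne Z\in\ker\beta_X$. For every $Y$
the vector $\beta(Y,Z)$ lies in the image of $\beta_X$, since otherwise
$\beta_{X+\tau Y}$ would have larger rank for small $\tau\ne0$. By
(\ref{flatform}) it is also orthogonal to this image.

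By (ii) and (iii), the relation $h'(X,Z)=0$ forces $Z^i=0$ for $i\in S$ and
$Z^j\ne0$ for more than $\rho$ indices $j$. Choose $\rho$ of these indices.
The corresponding $w_j$ form a basis of $W_0$, so $h'(X,\cdot)$ maps onto
$W'$. For the chosen indices write $\beta(\partial_j,Z)=g_jZ^j(v_j,w_j)$.
The preceding paragraph gives
\begin{equation}\label{iso}
\langle v_j,v_s\rangle=\langle w_j,w_s\rangle,\qquad
\langle v_j,h(X,Y)\rangle=\langle w_j,h'(X,Y)\rangle\quad\text{for all }Y.
\end{equation}
The second equality shows that the $v_j$ are independent. By the first,
their span $W_1$ is isometric to $W_0$, so $\dim(W_1\cap W_1^\perp)=e$ by
(i). Hence $c=\dim W_1+\dim W_1^\perp\ge\rho+e$, which is (a).

\emph{Step 4: proof of (b).} Now $w_j\mapsto v_j$ defines an isometry
$\iota_X$ of $W'$ onto $W$, and (\ref{iso}) says that
$h(X,\cdot)=\iota_Xh'(X,\cdot)$ for every regular $X$. Let
$\sum_j\alpha_jw_j=0$ be any linear relation. The vector with components
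$Z^j=\alpha_j/(g_jX^j)$ satisfies $h'(X,Z)=0$, so
\[
0=h(X,Z)=\sum_{i,j}\frac{X^i}{X^j}\,\frac{\alpha_j}{g_j}\,
h(\partial_i,\partial_j)
\]
for all regular $X$. Hence $\alpha_jh(\partial_i,\partial_j)=0$ for $i\ne j$.
Since $n>\rho$, by (iii) each $j$ occurs in some relation with
$\alpha_j\ne0$. So $h$ is diagonal, and $\xi_j=\iota_Xw_j$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
For any smooth function $b$ we have the elementary identity
\begin{equation}\label{cone}
b^2d\lambda_i^2=\bigl(d(b\cos\lambda_i)\bigr)^2
+\bigl(d(b\sin\lambda_i)\bigr)^2-(db)^2 .
\end{equation}
Applied to each term of (\ref{metric}), it gives $\cl(g)\le2n$. Next, take
any $\phi$. Near every point of a dense open set, $\phi$ has no zeros or
poles, and each difference $f(\lambda_i)-\phi(\lambda_i)$ vanishes either
identically or nowhere. There $g$ is the metric (\ref{metric}) built from
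$\phi$ plus at most $e(\phi)$ terms $\pm b^2d\lambda_i^2$. By
Theorem~\ref{coord} and (\ref{cone}), $\cl(g)\le\nu(\phi)+3e(\phi)$.

For the lower bound, suppose that $c=\cl(g)<n/2$. We must show that
$\kappa(f)\le c$. Put $l=\lfloor(n-1)/2\rfloor$, so that $c\le l$. Call a box
$J_1'\times\dots\times J_n'\subset\cQ$ \emph{good} if there are a real
rational $\phi\ne0$ and a set $S$ such that $f=\phi$ on $J_i'$ for
$i\notin S$ and $\nu(\phi)+3|S|\le c$. Steps 1--3 show that every box
contains a good one. In these steps we shrink the box freely, and we assume
that it carries an immersion of codimension $c$.

\emph{Step 1: interpolation.} At each point there are real polynomials $A$
and $B$, not both zero, such that
\begin{equation}\label{interp}
\deg A\le n+l,\quad\deg B\le l,\quad
Bf-A=(Bf-A)'=0\ \text{ at }\lambda_1,\dots,\lambda_n.
\end{equation}
For odd $n$ these are $2n$ linear equations in $2n+1$ unknowns.

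For $n=2l+2$ we use the classical bound on the rank of the curvature
transformation, cf.\ \cite{ak}. Split the indices into two sets $I,I'$ of
size $l+1$, and put $X=\sum_{i\in I}\partial_i$ and
$Y=\sum_{j\in I'}\partial_j$. By (\ref{gauss}) the skew form
$R(X,Y,\cdot,\cdot)$ has rank at most $2c<n$. By Lemma~\ref{curv}, the square
matrix $(C_{ij}[f])_{i\in I,\,j\in I'}$ is therefore singular. The
polynomials $\chi_i\prod_{s\in I}(z-\lambda_s)$, $i\in I$, form a basis of
the polynomials of degree at most $l$, and likewise for $I'$. Hence there is
$B\ne0$ of degree at most $l$ such that
\[
\sum_s\Res_{z=\lambda_s}\frac{fBT}{u^2}\,dz=0\quad
\text{for all polynomials $T$ with }\deg T\le l.
\]
Let $A$ be the polynomial of degree less than $2n$ that agrees with $Bf$ to
first order at every $\lambda_s$. Then $AT/u^2$ has no residue at infinity
for any such $T$. This forces $\deg A\le2n-2-l=n+l$.

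On a smaller box the linear system (\ref{interp}) has constant rank, so $A$
and $B$ can be chosen smooth in $\lambda$. If one of them were zero, the
other would be divisible by $u^2$, and hence zero too. So both are nonzero.
By Taylor's formula, $Bf-A=u^2\Theta$ with $\Theta$ smooth in $z\in J$ and in
$\lambda$.

\emph{Step 2: $A/B$ does not depend on $\lambda$.} The polynomial
\[
D_j=B\,\partial_jA-A\,\partial_jB
=u^2\Theta\,\partial_jB-B\,\partial_j(u^2\Theta)
\]
has degree at most $n+2l$ and is divisible by $u^2\chi_j$, which has degree
$2n-1$. For even $n$ it follows that $D_j=0$. For odd $n=2l+1$ it follows that
$D_j=\gamma_j(\lambda)u^2\chi_j$. Suppose that some $\gamma_j$ is nonzero on
a box.

If $B(\lambda_s)$ vanished on an open subset, so would $A(\lambda_s)$. The
same computation for the polynomials $A\chi_s$ and $B\chi_s$ would then show
that $D_j$ is divisible by $(z-\lambda_s)^2u^2\chi_s\chi_j$. This has degree
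$2n$, which is impossible. So we may assume that $B(\lambda_s)\ne0$ for all
$s$. A common zero of $A$ and $B$ would be a zero of $D_j$, hence one of the
$\lambda_s$. Thus $A$ and $B$ are coprime. Also $\deg A=n+l$ or $\deg B=l$,
because $\deg D_j=n+2l$.

The function $\phi=A/B$, which depends on $\lambda$, therefore has
$\nu(\phi)=l$. It satisfies the hypotheses of Lemma~\ref{alg} with $e=0$,
since $c+l\le2l<n$. Part (a) gives $c=l$. Part (b) shows that $h$ is diagonal
and $\langle\xi_i,\xi_s\rangle=C_{is}[\phi]$ on the whole box. Take $i\ne j$.
By (\ref{codazzi}),
\[
\partial_j\bigl(C_{ii}[\phi]\bigr)
=\frac{C_{ij}[\phi]-C_{ii}[\phi]}{\lambda_j-\lambda_i}.
\]
On the other hand, write the residues as a contour integral and
differentiate it, using $\partial_j(1/u)=\chi_j/u$ and
$\chi_i\chi_j=(\chi_j-\chi_i)/(\lambda_j-\lambda_i)$. This gives the same
right-hand side plus $C_{ii}[\partial_j\phi]$. Since
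$\partial_j\phi=D_j/B^2$, we obtain
\[
0=C_{ii}[\partial_j\phi]
=-\frac{\gamma_j\Delta_i}{4(\lambda_i-\lambda_j)B(\lambda_i)^2},
\]
a contradiction. Hence all $D_j$ vanish, and $A/B$ is a fixed rational
function $\phi=P/Q$, with $P$ and $Q$ coprime.

\emph{Step 3: a good box.} Shrink the box so that on each of its intervals
$\phi$ has no poles and $f-\phi$ vanishes either identically or nowhere. Let
$S$ be the set of indices of the second kind. At any point of the box,
$A=\Pi P$ and $B=\Pi Q$ for a nonzero polynomial $\Pi$ of degree at most
$l-\nu(\phi)$. Since $Bf-A=\Pi Q(f-\phi)$, conditions (\ref{interp}) show
that $\Pi$ is divisible by $(z-\lambda_i)^2$ for every $i\in S$. Hence
$\rho=\nu(\phi)+2|S|\le l$ and $c+\rho<n$. By Lemma~\ref{alg}(a) the box is
good.

\emph{Step 4: passage to $\cQ$.} Take two good boxes, with data
$(\phi_1,S_1)$ and $(\phi_2,S_2)$. Form a new box from the first
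$\lfloor n/2\rfloor$ intervals of the first one and the remaining intervals
of the second. It contains a good box with data $(\phi_3,S_3)$. Since
$|S_1\cup S_3|\le2c/3<\lfloor n/2\rfloor$, the functions $\phi_1$ and
$\phi_3$ both equal $f$ on some interval, so $\phi_1=\phi_3$. In the same way
$\phi_2=\phi_3$. Thus a single $\phi$ serves all good boxes.

Now choose a box such that $f-\phi$ has no zeros on its $i$th interval
whenever $f\not\equiv\phi$ on $J_i$. A good box inside it has
$|S|\ge e(\phi)$. Therefore $\kappa(f)\le\nu(\phi)+3e(\phi)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $F$ and $\tilde F$ be two immersions of codimension $\nu=\nu(f)$. Apply
Lemma~\ref{alg}(b) to each of them with $\phi=f$. Both second fundamental
forms are diagonal, and the normal fields $\xi_j$ and $\tilde\xi_j$ span the
normal spaces and have the same Gram matrix. So $\xi_j\mapsto\tilde\xi_j$
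defines an isometry of the normal bundles that preserves the second
fundamental form. For each $j$ the $\xi_i$ with $i\ne j$ span the normal
space, so by (\ref{codazzi}) this isometry also preserves the normal
connection. Extend it by $dF(X)\mapsto d\tilde F(X)$ to a field of linear
isometries $M$ between the ambient spaces. The Gauss and Weingarten formulas
give $dM=0$. Hence $\tilde F-MF$ is constant.
\end{proof}

Theorem~\ref{class} leaves the exact class undetermined when
$\kappa(f)>\lceil n/2\rceil$. Some restriction of this kind is unavoidable.
The bound $\cl(g)\le2n$ shows that the coordinates of Theorem~\ref{coord} are
not minimal for $\nu(f)>2n$. Moreover, for $n=2$ every analytic metric has
class at most one \cite{fr}, so in this dimension the threshold
$\lceil n/2\rceil$ is exact.

\section{Examples}

Take $n=4$. Formula (\ref{clGm}) gives the class of $G_m$ for $-2\le m\le6$.
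For $m=-1$, Corollary~\ref{mono} gives five coordinates with
\[
q^1=r^1,\quad q^2=r^2+\tfrac14(r^1)^2,\quad q^3=r^3+\tfrac12r^1r^2,\quad
q^4=r^4+\tfrac12r^1r^3+\tfrac14(r^2)^2
\]
and one constraint,
\begin{equation}\label{parab}
r^5+\tfrac12(r^1r^4+r^2r^3)=0.
\end{equation}
The metric is $2\,dr^1dr^5+2\,dr^2dr^4+(dr^3)^2$, and by Theorem~\ref{uniq}
this realization as a hypersurface is unique. For instance, the system with
potential $V_1^{(6)}=-q^3+2q^1q^2-(q^1)^3$ is the motion on the quadric
(\ref{parab}) with Lagrangian
\[
\dot r^1\dot r^5+\dot r^2\dot r^4+\tfrac12(\dot r^3)^2
+r^3-\tfrac32r^1r^2+\tfrac12(r^1)^3 .
\]
For $m=-2$ the formulas for the $q^i$ and the constraint (\ref{parab}) stay
the same. There is a sixth coordinate and a second constraint,
\[
r^6+\tfrac12(r^1r^5+r^2r^4)+\tfrac14(r^3)^2=0,
\]
and the metric is $2(dr^1dr^6+dr^2dr^5+dr^3dr^4)$.

For $m=6$ write $y_j=r_{0,j}$, $j=0,\dots,5$. Then
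\[
q^4=-\tfrac\ve4y_0^2,\quad q^3=-\tfrac\ve2y_0y_1,\quad
q^2=-\tfrac\ve4(2y_0y_2+y_1^2),\quad q^1=-\tfrac\ve2(y_0y_3+y_1y_2),
\]
the constraints are
\[
2y_0y_4+2y_1y_3+y_2^2=-4\ve,\qquad y_0y_5+y_1y_4+y_2y_3=0,
\]
and the metric is $2\ve(dy_0dy_5+dy_1dy_4+dy_2dy_3)$. Neither $G_{-2}$ nor
$G_6$ can be realized, even locally, on a hypersurface in a flat space.

Now let $n\ge5$, let $f=1$ on $J_2,\dots,J_n$, and let $f$ be any smooth
nonvanishing function other than the constant $1$ on $J_1$. Then
$\kappa(f)=3$. So changing a single separation relation of the flat metric
$G_0$ raises its class from $0$ to exactly $3$. By contrast, if $f$ is
analytic on an interval containing $J$ and is not rational, then
$\kappa(f)=3n$, and the class is at least $\lceil n/2\rceil$.

Finally, Ferapontov's Hamiltonian operators of hydrodynamic type with $c$
nonlocal terms correspond to immersions of codimension $c$ with flat normal
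bundle \cite{fer,fp}. By Theorem~\ref{class}, every such operator with metric
$f(L)G_0$ has at least $\min(\kappa(f),\lceil n/2\rceil)$ nonlocal terms.

\end{document}
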